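# Cotorsion pairs, flat models and perfect objects for Q-shaped derived categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di, Li, Liang and Ma constructed a model of the Q-shaped derived category of a ring from the flat cotorsion pair. Under the standard hypotheses on Q, we prove that every complete hereditary cotorsion pair in every Grothendieck category gives such a model, and we characterize the models that arise. For pairs generated by a set, existence needs no nilpotence hypothesis. Over an arbitrary ring we determine the fibrant and cofibrant objects of the flat model. Finally, we determine exactly when every compact object has a finitely presented cofibrant representative. This disproves a conjecture of Holm and Jørgensen, and proves it for all shapes without cycles.

## 1. Introduction

Throughout, $k$ is a commutative ring, $D=\operatorname{Hom}_k(-,k)$, and $Q$ is a nonempty small $k$-linear category satisfying:

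- **(Q1)** Each $Q(p,q)$ is finitely generated projective over $k$.
- **(Q2)** For each $q$, only finitely many $p$ have $Q(p,q)\ne0$ or $Q(q,p)\neq0$.
- **(Q3)** There is an autoequivalence $\mathbb S$ with a natural isomorphism $Q(p,q)\cong DQ(q,\mathbb Sp)$.

Where stated, we add the following standard hypothesis of [HJ3, MY].

- **(N)** The ring $k$ is hereditary noetherian, and $Q$ has a nilpotent ideal $\mathfrak r$ with $\mathfrak r(p,q)=Q(p,q)$ for $p\ne q$ and $Q(q,q)=k\oplus\mathfrak r(q,q)$.

For a $k$-linear Grothendieck category $\mathcal G$, let $\mathcal G^Q$ be the category of *diagrams*, that is, $k$-linear functors $Q\to\mathcal G$. Complexes, $n$-complexes, periodic complexes and differential modules are examples. The letter $A$ denotes a $k$-algebra.

### Previous results

Let $k=\mathbb Z$ and $\mathcal G=\operatorname{Mod}A$. Let $\mathcal E$ be the class of diagrams whose underlying $Q$-module has finite projective dimension. Holm and Jørgensen [HJ2] constructed projective and injective model structures with trivial objects $\mathcal E$. Their common homotopy category is the Q-shaped derived category $\mathbf D_Q(A)$.

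**The flat model.** Theorem A of Di, Li, Liang and Ma [DLLM1] gives a third model,
$$\big({}^\perp(\operatorname{Cot}(Q,A)\cap\mathcal E),\ \mathcal E,\ \operatorname{Cot}(Q,A)\big),\tag{1.1}$$
where $\operatorname{Cot}(Q,A)$ is the right Ext-orthogonal of the flat diagrams. They show that fibrant objects have cotorsion values. In [DLLM2, Theorem D] they show, under (N), that cofibrant objects have flat values, and they prove the converse when $A$ has finite weak global dimension.

**Other cotorsion pairs.** For complexes, Gillespie's construction [Gi] yields a model structure for every complete hereditary cotorsion pair [YL, YD]. For modules, and $k$ a field, Holm and Jørgensen [HJ1] extended Gillespie's compatible cotorsion pairs to self-injective quivers with relations. Under (N), Ma and Yang [MY] construct the two induced cotorsion pairs, but state that they cannot prove compatibility in general. They obtain compatibility and completeness for differential modules.

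**Perfect objects.** Diagrams in ${}^\perp\mathcal E$ are called *semiprojective*. An object of $\mathbf D_Q(A)$ is *perfect* if it is isomorphic to a semiprojective diagram with finite support and finitely generated projective values. Under (N), Holm and Jørgensen proved that perfect objects are compact and conjectured the converse ([HJ3], [HJ4, Conjecture 8.4]). Slaftsos [Sl] proved the conjecture when $Q$ has no cycles and $A$ is artinian. A *cycle* is a closed chain of nonzero morphisms in $\mathfrak r$.

### New results

A *lattice* is a $k$-linear functor $L:Q\to\operatorname{Mod}k$ with finite support and finitely generated projective values. The functor $L\otimes_k-:\mathcal G\to\mathcal G^Q$ has a right adjoint $H(L,-)=\operatorname{Hom}_Q(L,-)$.

Call a diagram $X$ *exact* if $H(-,X)$ is exact on short exact sequences of lattices. From now on, $\mathcal E$ denotes the class of exact diagrams. For modules it is the Holm–Jørgensen class whenever $k$ is noetherian of finite global dimension (Lemma 2.4). This covers $k=\mathbb Z$ and hypothesis (N); we make no such identification for other $k$. For $\mathcal X\subseteq\mathcal G$, put
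$$\widetilde{\mathcal X}=\{X\in\mathcal E: H(L,X)\in\mathcal X\text{ for all lattices }L\}.$$

Under (N), let $S_q=Q(q,-)/\mathfrak r(q,-)$. Call a model structure *homogeneous* if all functors $X\mapsto S_p\otimes X(q)$ preserve cofibrant objects and fibrant objects.

**Theorem A.** *Let $(\mathcal A,\mathcal B)$ be a complete hereditary cotorsion pair in a $k$-linear Grothendieck category $\mathcal G$. Assume that the pair is generated by a set, or that (N) holds.*

1. *There is a hereditary abelian model structure $\mathfrak M(\mathcal A,\mathcal B)=(\mathcal C,\mathcal E,\mathcal F)$ on $\mathcal G^Q$ with $\mathcal C={}^\perp\widetilde{\mathcal B}$ and $\mathcal F\cap\mathcal E=\widetilde{\mathcal B}$. Cofibrant objects have values in $\mathcal A$, and fibrant objects have values in $\mathcal B$. The weak equivalences do not depend on the pair.*
2. *If every acyclic complex with terms in $\mathcal B$ has its cycles in $\mathcal B$, then $\mathcal F$ consists of all diagrams with values in $\mathcal B$.*
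3. *Under (N), $\mathcal C\cap\mathcal E=\widetilde{\mathcal A}$. Thus $\mathfrak M(\mathcal A,\mathcal B)=({}^\perp\widetilde{\mathcal B},\mathcal E,\widetilde{\mathcal A}^\perp)$.*
4. *Under (N), $\mathfrak M$ is a bijection from the complete hereditary cotorsion pairs in $\mathcal G$ to the homogeneous hereditary abelian model structures on $\mathcal G^Q$ with trivial objects $\mathcal E$.*

Parts (1) and (3) settle the compatibility problem of [MY] and also give completeness. The model (1.1) is one instance of Theorem A, and we describe it without (N) and without any restriction on the ring.

**Theorem B.** *For any $A$, the model associated with the flat cotorsion pair in $\operatorname{Mod}A$ is (1.1). A diagram lies in $\operatorname{Cot}(Q,A)$ if and only if all its values are cotorsion modules. For a diagram $X$, the following are equivalent:*

- *(a) $X$ is cofibrant in (1.1).*
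- *(b) $X$ is a filtered colimit of finitely presented semiprojective diagrams.*
- *(c) $\operatorname{Tor}_1^{Q,A}(W,X)=0$ for every exact $W:Q^{\rm op}\to\operatorname{Mod}A^{\rm op}$.*

For complexes, the description of the fibrant objects is due to [BCE], and (b) is due to [CH].

By (b), the finitely presented cofibrant objects of the flat model are semiprojective. They represent exactly the perfect objects (Lemma 5.2). To say when they exhaust the compact objects, define the *Cartan map*
$$c_{Q,A}:\bigoplus_{q\in Q}K_{-1}(A)\longrightarrow\bigoplus_{p\in Q}K_{-1}(A).$$
Its $(p,q)$ component is induced by $Q(q,p)\otimes_k-$. If $k$ is a principal ideal domain, this is multiplication by the rank of $Q(q,p)$.

**Theorem C.** *Under (N), there is an exact sequence*
$$0\to K_0(\mathbf D_Q^{\rm perf}(A))\to K_0(\mathbf D_Q(A)^c)\to\ker c_{Q,A}\to0 .$$
*Every compact object is perfect if and only if $c_{Q,A}$ is injective. In particular:*

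1. *The Holm–Jørgensen conjecture holds if $Q$ has no cycles, for every $A$. It also holds if $K_{-1}(A)=0$, for every $Q$; this includes artinian and regular noetherian $A$.*
2. *It fails for 2-periodic complexes over the coordinate ring of a nodal cubic.*
3. *For $k=\mathbb Z$, it holds for all rings $A$ if and only if the matrix $(\operatorname{rank}Q(q,p))$ is injective on finitely supported vectors modulo every prime.*

### Standard facts

Orthogonals are taken with respect to $\operatorname{Ext}^1$. A cotorsion pair $(\mathcal X,\mathcal Y)$ is *complete* if every object $M$ has *approximation sequences*
$$0\to M\to Y\to X\to0,\qquad 0\to Y'\to X'\to M\to0$$
with $X,X'\in\mathcal X$ and $Y,Y'\in\mathcal Y$. It is *hereditary* if $\operatorname{Ext}^{\geq1}(\mathcal X,\mathcal Y)=0$. We use the following facts about Grothendieck categories [St, Ho].

- **(F1)** If a set $\mathcal S$ contains a family of generators, then $({}^\perp(\mathcal S^\perp),\mathcal S^\perp)$ is complete. Its left class consists of the summands of transfinite extensions of objects of $\mathcal S$. Every left orthogonal class is closed under transfinite extensions, hence under coproducts.
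- **(F2)** A complete pair is hereditary if and only if $\mathcal X$ is closed under kernels of epimorphisms, if and only if $\mathcal Y$ is closed under cokernels of monomorphisms.
- **(F3)** (Salce's argument.) Let $\mathcal X,\mathcal Y$ be closed under extensions. If every object is a quotient of one in $\mathcal X$ and has the first approximation sequence, then every object has the second; and dually. Orthogonal classes that are closed under summands and admit both sequences form a complete cotorsion pair.
- **(F4)** Abelian model structures correspond to triples $(\mathcal C,\mathcal W,\mathcal F)$ with $\mathcal W$ thick and with $(\mathcal C,\mathcal W\cap\mathcal F)$ and $(\mathcal C\cap\mathcal W,\mathcal F)$ complete cotorsion pairs. The weak equivalences depend only on $\mathcal W$.

## 2. Exact diagrams

Write $P_q=Q(q,-)$. A *projective lattice* is a summand of a finite sum of such functors. A *right lattice* is a lattice over $Q^{\rm op}$.

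Short exact sequences of lattices split objectwise. Every lattice is a quotient of a projective lattice, and the kernel is a lattice. The duality $D$ exchanges lattices and right lattices. It preserves projectives, because $DP_q\cong Q(-,\mathbb Sq)$. Hence every lattice $L$ has a *complete resolution*: an acyclic complex $P^\bullet$ of projective lattices whose cycles are lattices, with $Z^0(P^\bullet)=L$.

The functor $L\otimes-$ also has a left adjoint, $T(L,X)=DL\otimes_QX$. We have
$$H(P_q,X)=X(q),\qquad T(P_q,X)=X(\mathbb Sq),\qquad H(L,P_q\otimes M)=D(L(\mathbb Sq))\otimes M.\tag{2.1}$$
The last formula follows from $\operatorname{Hom}(L\otimes M',P_q\otimes M)=\operatorname{Hom}(L(\mathbb Sq)\otimes M',M)$.

Let $\nu L=L\circ\mathbb S^{-1}$. This is an exact autoequivalence of the category of lattices. By (2.1), $T(P,X)\cong H(\nu P,X)$ naturally in projective lattices $P$.

Resolving the lattice variable by projective lattices defines objects $\operatorname{Ext}^i_Q(L,X)$ and $\operatorname{Tor}_i^Q(L',X)$ of $\mathcal G$, with the usual long exact sequences.

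**Lemma 2.1.** *The following are equivalent:*

- *(a) $X$ is exact.*
- *(b) $H(P^\bullet,X)$ is acyclic for every complete resolution $P^\bullet$.*
- *(c) $-\otimes_QX$ is exact on short exact sequences of right lattices.*

*In this case, if $P^\bullet$ is a complete resolution of $L$, then $H(L,X)$ is a cycle object of $H(P^\bullet,X)$, and $T(L,X)\cong H(\nu L,X)$.*

*Proof.* Clearly (a) implies (b). Condition (b) gives $\operatorname{Ext}^1_Q(L,X)=0$ for all $L$, hence (a). In the same way, (c) is equivalent to acyclicity of all the complexes $T(P^\bullet,X)\cong H(\nu P^\bullet,X)$, which is (b).

For exact $X$, the object $H(L,X)$ is the image of $H(P^0,X)\to H(P^{-1},X)$, and likewise for $T$. This proves the last assertions. ∎

The functors $H(P^\bullet,-)$ are exact and preserve colimits. So $\mathcal E$ is thick and closed under coproducts and filtered colimits. Moreover, $H(L,-)$ and $T(L,-)$ are exact on short exact sequences in $\mathcal E$.

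By (2.1), each $P_q\otimes M$ is exact. The adjunctions give maps
$$\Phi X:=\bigoplus_qP_q\otimes X(q)\twoheadrightarrow X\rightarrowtail\Psi X:=\bigoplus_qP_q\otimes X(\mathbb Sq).$$
Both maps split objectwise. The sums are objectwise finite by (Q2), so they are also products. The diagrams $\Phi X$ and $\Psi X$ are exact, and hence so are all projective and all injective diagrams.

**Lemma 2.2.** *Let $M\in\mathcal G$ and $n\ge0$.*

1. *For every diagram $X$,*
$$\operatorname{Ext}^n(P_q\otimes M,X)\cong\operatorname{Ext}^n(M,X(q)),\qquad\operatorname{Ext}^n(X,P_q\otimes M)\cong\operatorname{Ext}^n(X(\mathbb Sq),M).$$
2. *For $X\in\mathcal E$ and every lattice $L$,*
$$\operatorname{Ext}^n(L\otimes M,X)\cong\operatorname{Ext}^n(M,H(L,X)),\qquad\operatorname{Ext}^n(X,L\otimes M)\cong\operatorname{Ext}^n(T(L,X),M).$$
3. *Let $U$ be a generator and $J$ an injective cogenerator of $\mathcal G$. As $L$ ranges over the lattices, both $\{L\otimes U\}^\perp$ and ${}^\perp\{L\otimes J\}$ are contained in $\mathcal E$.*

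*Proof.* (1) These are adjunctions between exact functors.

(2) An injective resolution of $X$ has all its terms and cosyzygies in $\mathcal E$. The functor $H(L,-)$ preserves injectives, since its left adjoint is exact. It therefore takes this resolution to an injective resolution of $H(L,X)$. This gives the first formula.

For the second, let $I\in\mathcal G$ be injective and let $P^\bullet$ be a complete resolution of $L$. By (1), $P^{\ge0}\otimes I$ is an injective resolution of $L\otimes I$. The complex $\operatorname{Hom}(X,P^\bullet\otimes I)=\operatorname{Hom}(T(P^\bullet,X),I)$ is acyclic, so $\operatorname{Ext}^{\ge1}(X,L\otimes I)=0$. Hence, for an injective resolution $I^\bullet$ of $M$, the complex $L\otimes I^\bullet$ computes $\operatorname{Ext}^*(X,L\otimes M)$. Now apply adjunction.

(3) Let $X\in\{L\otimes U\}^\perp$, and let $0\to L_1\to L_2\to L_3\to0$ be an exact sequence of lattices. The functor $\operatorname{Hom}(U,-)$ takes $H(L_2,X)\to H(L_1,X)$ to a surjection, so this map is epic. Thus $X$ is exact. The other assertion is dual, using Lemma 2.1(c). ∎

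If $(\mathcal A,\mathcal B)$ is a complete cotorsion pair, then $\mathcal A$ contains a generator and $\mathcal B$ contains the injectives. Lemmas 2.1 and 2.2 therefore give
$$\widetilde{\mathcal B}=\{L\otimes M:M\in\mathcal A\}^\perp,\qquad\widetilde{\mathcal A}={}^\perp\{L\otimes N:N\in\mathcal B\},\tag{2.2}$$
where $L$ ranges over the lattices.

**Lemma 2.3.** *Every diagram $X$ admits an exact sequence $0\to I\to W\to X\to0$ with $W\in\mathcal E$ and $I\in\mathcal E^\perp$.*

*Proof.* Up to isomorphism the lattices form a set. The class $\mathcal E$ is the kernel of $\bigoplus_L\operatorname{Ext}^1_Q(L,-)$, a functor that preserves filtered colimits. So $\mathcal E$ is accessible and accessibly embedded [AR, Remark 2.50]. In particular, its objects are directed colimits of objects from a fixed subset of $\mathcal E$.

In a Grothendieck category, a class with this property that is closed under coproducts and directed colimits is covering [EB, Theorem 3.2]. An $\mathcal E$-cover $W\to X$ is epic, because $\Phi X\to X$ factors through it. Its kernel lies in $\mathcal E^\perp$ by Wakamatsu's lemma, since $\mathcal E$ is closed under extensions. ∎

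**Lemma 2.4.** *Let $k$ be noetherian of global dimension $d<\infty$. A diagram of $A$-modules is exact if and only if its underlying $Q$-module has finite projective dimension.*

*Proof.* Exactness depends only on the underlying $Q$-module, so we may take $A=k$. Finite projective dimension implies exactness, since $\mathcal E$ is thick and contains the projectives.

Conversely, a $d$-th syzygy of a finitely generated $Q$-module, in a resolution by projective lattices, is a lattice. By Baer's criterion, an exact $X$ has injective dimension at most $d$. Every injective $I$ is a summand of $\Psi I$, which has projective dimension at most $d$. Hence $X$ has finite projective dimension. ∎

## 3. Lifting approximation sequences

In this section we assume (N), say $\mathfrak r^\ell=0$, and fix a complete hereditary cotorsion pair $(\mathcal A,\mathcal B)$.

For acyclic complexes, one lifts approximations of the cycles by the horseshoe lemma. For general $Q$, we regard an exact diagram $X$ as a flat deformation of $X/\mathfrak rX$ and lift one order at a time. As in classical deformation theory, the obstructions lie in $\operatorname{Ext}^2$. Here they vanish by heredity.

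The ring $k$ is a finite product of Dedekind domains and fields, so finitely generated torsion-free $k$-modules are projective. Let $I_n(p,q)$ be the preimage in $Q(p,q)$ of the torsion submodule of $(Q/\mathfrak r^n)(p,q)$. We obtain ideals
$$Q=I_0\supseteq I_1=\mathfrak r\supseteq\dots\supseteq I_\ell=0,\qquad \mathfrak rI_n+I_n\mathfrak r\subseteq I_{n+1},$$
and all quotients $I_m/I_n$ have projective values. Saturating the submodules $\mathfrak r^nL$ of a lattice in the same way proves:

**(∗)** *Every lattice has a finite filtration whose factors are summands of finite sums of the $S_q$. The same holds for right lattices and the $DS_q$.*

Put $C_qX=DS_q\otimes_QX=(X/\mathfrak rX)(q)$. Let $\mathcal X$ be $\mathcal A$ or $\mathcal B$. By (∗) and Lemma 2.1,
$$\widetilde{\mathcal X}=\{X\in\mathcal E:C_qX\in\mathcal X\ \ \forall q\}=\{X\in\mathcal E:H(S_q,X)\in\mathcal X\ \ \forall q\}.\tag{3.1}$$
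These diagrams have values in $\mathcal X$, so for modules they form the classes considered in [MY].

For a $Q$-bimodule $R$, write $R\otimes_QY$ for the diagram $p\mapsto R(-,p)\otimes_QY$. For $1\le n\le\ell$, call $Y$ *$n$-flat* if $I_nY=0$ and the multiplication $(\mathfrak r/I_n)\otimes_QY\to Y$ is monic.

**Lemma 3.1.** *If $Y$ is $n$-flat, then $-\otimes_QY$ is exact on short exact sequences of right lattices killed by $I_n$. A diagram is $\ell$-flat if and only if it is exact.*

*Proof.* Regard $Y$ as a diagram over $Q/I_n$. The kernel of the multiplication at $p$ is $\operatorname{Tor}_1^{Q/I_n}(DS_p,Y)$. If these objects vanish, then by (∗) so does $\operatorname{Tor}_1^{Q/I_n}(L',Y)$ for every right lattice $L'$ killed by $I_n$. This proves the first assertion. The second follows from Lemma 2.1(c). ∎

**Proposition 3.2.** *Every $X\in\mathcal E$ admits an exact sequence $0\to X\to Y\to Z\to0$ with $Y\in\widetilde{\mathcal B}$ and $Z\in\widetilde{\mathcal A}$.*

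*Proof.* Choose exact sequences $0\to C_qX\to B_q\to V_q\to0$ with $B_q\in\mathcal B$ and $V_q\in\mathcal A$. Regard them as one sequence
$$0\to X/\mathfrak rX\xrightarrow{u}B\to V\to0$$
of diagrams killed by $\mathfrak r$.

For $1\le n\le\ell$, we construct an $n$-flat diagram $Y_n$ with $Y_n/\mathfrak rY_n=B$ and a morphism $f_n:X\to Y_n$ that induces $u$. Start with $Y_1=B$. Suppose that $Y_n$ and $f_n$ are given, with $n<\ell$.

*Step 1: a pushout.* Put $R=\mathfrak r/I_{n+1}$, so that $RI_n=0$. Apply Lemma 3.1 to $0\to I_n/I_{n+1}\to R\to\mathfrak r/I_n\to0$. Since $Y_n$ is $n$-flat, we get an exact sequence
$$0\to K\to R\otimes_QY_n\xrightarrow{\mu}\mathfrak rY_n\to0,\qquad K=(I_n/I_{n+1})\otimes_QY_n .$$
As $I_n/I_{n+1}$ is killed by $\mathfrak r$, each $K(p)$ is a summand of a finite sum of objects $B_q$. Hence $K(p)\in\mathcal B$.

Since $X$ is exact, so is $0\to\mathfrak r\otimes_QX\to X\to X/\mathfrak rX\to0$. Push this sequence out along the map $\mathfrak r\otimes_QX\to R\otimes_QY_n$ induced by $f_n$, and call the middle term $G$. The maps $\mu$ and $f_n$ define $g:G\to Y_n$ and a commutative diagram with exact rows:
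$$\begin{array}{ccccccccc}
0&\to&R\otimes_QY_n&\to&G&\to&X/\mathfrak rX&\to&0\\
&&\downarrow{\scriptstyle\mu}&&\downarrow{\scriptstyle g}&&\downarrow{\scriptstyle u}\\
0&\to&\mathfrak rY_n&\to&Y_n&\to&B&\to&0.
\end{array}$$
By the snake lemma, $\ker g=K$ and $\operatorname{coker}g=V$.

*Step 2: the values of the next diagram.* By heredity, $\operatorname{Ext}^2(V_p,K(p))=0$. So the restriction map
$$\operatorname{Ext}^1(Y_n(p),K(p))\to\operatorname{Ext}^1(\operatorname{im}g_p,K(p))$$
is surjective. Lift the class of $0\to K(p)\to G(p)\to\operatorname{im}g_p\to0$. This factors $g_p$ in $\mathcal G$ as
$$G(p)\overset{j_p}{\rightarrowtail}Y'(p)\overset{\pi_p}{\twoheadrightarrow}Y_n(p),\qquad\ker\pi_p=j_pK(p).$$
Let $\iota_p$ be the restriction of $j_p$ to $(R\otimes_QY_n)(p)$. It is monic, and $\pi_p\iota_p=\mu_p$, where we now view $\mu$ as a map to $Y_n$.

*Step 3: the action of $Q$.* For $r\in\mathfrak r(p,p')$, let $\lambda_r:Y_n(p)\to(R\otimes_QY_n)(p')$ be the structure map $r\otimes-$. These maps satisfy $\mu\lambda_r=Y_n(r)$ and $\lambda_{r'}Y_n(r)=\lambda_{r'r}$. Define
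$$Y'(r)=\iota_{p'}\lambda_r\pi_p .$$
Then
$$Y'(r')Y'(r)=\iota\lambda_{r'}\mu\lambda_r\pi=\iota\lambda_{r'r}\pi=Y'(r'r).$$
Since $Q(p,p)=k\oplus\mathfrak r(p,p)$, this makes $Y'$ a diagram.

The map $\pi$ is a morphism of diagrams, because $\pi Y'(r)=\mu\lambda_r\pi=Y_n(r)\pi$. Let $f'_p$ be the composite $X(p)\to G(p)\to Y'(p)$. Then $\pi f'=f_n$, and the pushout square gives $f'X(r)=\iota\lambda_rf_n=Y'(r)f'$. So $f'$ is a morphism of diagrams too.

*Step 4: flatness.* The definition of the action gives
$$I_{n+1}Y'=0,\qquad I_nY'=\iota K=\ker\pi.$$
Thus $Y_n=Y'/I_nY'$. It follows that $Y'/\mathfrak rY'=B$ and that $f'$ induces $u$. Since $RI_n=0$, the map $R\otimes_Q\pi$ is an isomorphism. The multiplication $R\otimes_QY'\to Y'$ equals $\iota\circ(R\otimes_Q\pi)$, so it is monic. We may therefore take $Y_{n+1}=Y'$ and $f_{n+1}=f'$.

*Conclusion.* Put $Y=Y_\ell$ and $f=f_\ell$. By Lemma 3.1, $Y$ is exact. The maps $DS_q\otimes_Qf=u_q$ are monic, and both $-\otimes_QX$ and $-\otimes_QY$ are exact on right lattices. By (∗), $L'\otimes_Qf$ is monic for every right lattice $L'$. Taking $L'=Q(-,p)$ shows that $f$ is monic.

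The cokernel $Z$ is exact, and $C_qY=B_q$ and $C_qZ=V_q$. Now apply (3.1). ∎

**Proposition 3.3.** *We have ${}^\perp\widetilde{\mathcal B}\cap\mathcal E=\widetilde{\mathcal A}$.*

*Proof.* Let $X\in\widetilde{\mathcal A}$. By exactness, the diagrams $I_n\otimes_QX$ form a finite filtration of $X$ with factors $(I_n/I_{n+1})\otimes_QX$. Each factor is killed by $\mathfrak r$ and has values in $\mathcal A$. It therefore has the form $\bigoplus_pS_p\otimes M_p$ with $M_p\in\mathcal A$. By (2.2) and (F1), $X\in{}^\perp\widetilde{\mathcal B}$.

Conversely, let $X\in{}^\perp\widetilde{\mathcal B}\cap\mathcal E$. Choose epimorphisms $M_q\to X(q)$ with $M_q\in\mathcal A$. They give an exact sequence $0\to X'\to W\to X\to0$ with $W=\bigoplus_qP_q\otimes M_q$. By (2.1) and (2.2), $W\in\widetilde{\mathcal A}$, and so $X'\in\mathcal E$.

Push out along the embedding $X'\to Y$ given by Proposition 3.2. We get $0\to Y\to W'\to X\to0$ with $Y\in\widetilde{\mathcal B}$. Here $W'$ is an extension of $Y/X'$ by $W$, so $W'\in\widetilde{\mathcal A}$. The sequence splits, and hence $X\in\widetilde{\mathcal A}$. ∎

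Hypothesis (N) cannot simply be omitted from Proposition 3.3. Take $k=\mathbb Z$, let $Q$ be the ring $\mathbb Z[i]$, and let $\mathcal A=\mathcal B=\operatorname{Mod}\mathbb F_2$. All lattices are projective, so $\widetilde{\mathcal A}$ and $\widetilde{\mathcal B}$ both contain every diagram. But the diagrams are the modules over $\mathbb F_2[x]/(x^2)$, which is not semisimple.

## 4. Proof of Theorem A

**Part (1).** Put $\mathcal C={}^\perp\widetilde{\mathcal B}$. By (2.2), $(\mathcal C,\widetilde{\mathcal B})$ is a cotorsion pair. We first show that it is complete. Fix a generator $U\in\mathcal A$; the diagrams $P_q\otimes U$ generate $\mathcal G^Q$.

Suppose that $\mathcal B=\mathcal S^\perp$ for a set $\mathcal S$, which we may assume contains $U$. Lemma 2.2 gives
$$\widetilde{\mathcal B}=\{L\otimes M:M\in\mathcal S\}^\perp,\tag{4.1}$$
and completeness follows from (F1).

Suppose instead that (N) holds, and let $X$ be any diagram. Apply (F1) to the set $\{L\otimes U\}$. By Lemma 2.2(3), we get an embedding $X\to W$ with $W\in\mathcal E$ and $W/X\in\mathcal C$. Propositions 3.2 and 3.3 give an embedding $W\to Y$ with $Y\in\widetilde{\mathcal B}$ and $Y/W\in\mathcal C$. Then $Y/X\in\mathcal C$, and completeness follows from (F3).

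In both cases $\widetilde{\mathcal B}$ is closed under cokernels of monomorphisms, because $H(L,-)$ is exact on $\mathcal E$. So the pair is hereditary.

Now put $\mathcal C_0=\mathcal C\cap\mathcal E$ and $\mathcal F=\mathcal C_0^\perp$. The class $\mathcal F$ contains $\widetilde{\mathcal B}$ and $\mathcal E^\perp$. Given $X$, take $0\to I\to W\to X\to0$ as in Lemma 2.3. Next take $0\to Y\to Z\to W\to0$ with $Y\in\widetilde{\mathcal B}$ and $Z\in\mathcal C$. Since $Y$ and $W$ are exact, $Z\in\mathcal C_0$. The kernel of $Z\to X$ is an extension of $I$ by $Y$, so it lies in $\mathcal F$.

As $\mathcal F$ contains the injectives, (F3) shows that $(\mathcal C_0,\mathcal F)$ is a complete cotorsion pair. It is hereditary, since $\mathcal C_0$ is closed under kernels of epimorphisms.

If $X\in\mathcal F\cap\mathcal E$, take $0\to X\to Y\to Z\to0$ with $Y\in\widetilde{\mathcal B}$ and $Z\in\mathcal C$. Then $Z\in\mathcal C_0$, so the sequence splits. Hence $\mathcal F\cap\mathcal E=\widetilde{\mathcal B}$, and (F4) gives the model structure.

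By (2.1) and (2.2), $P_q\otimes N\in\widetilde{\mathcal B}$ for $N\in\mathcal B$, and $P_q\otimes M\in\mathcal C_0$ for $M\in\mathcal A$. The assertions about values now follow from Lemma 2.2(1).

**Part (2).** Let $Z$ be exact with values in $\mathcal B$. Each $H(P^\bullet,Z)$ is an acyclic complex with terms in $\mathcal B$. The hypothesis and Lemma 2.1 give $Z\in\widetilde{\mathcal B}$.

Now let $X$ be any diagram with values in $\mathcal B$. Take $0\to Y\to Z\to X\to0$ with $Y\in\mathcal F$ and $Z\in\mathcal C_0$. Then $Z$ is exact with values in $\mathcal B$, so $Z\in\mathcal F$. By heredity, $X\in\mathcal F$.

**Part (3)** is Proposition 3.3.

**Part (4).** By (2.2) and part (3), $S_p\otimes\mathcal A\subseteq\mathcal C$ and $S_p\otimes\mathcal B\subseteq\mathcal F$. Together with part (1), this shows that $\mathfrak M(\mathcal A,\mathcal B)$ is homogeneous. It also shows that $\mathcal A$ is the class of values of cofibrant objects, so $\mathfrak M$ is injective.

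For surjectivity, let $(\mathcal C',\mathcal E,\mathcal F')$ be homogeneous and hereditary. Define
$$\mathcal A=\{M:S_p\otimes M\in\mathcal C'\ \ \forall p\},\qquad\mathcal B=\{N:S_p\otimes N\in\mathcal F'\ \ \forall p\}.$$
Both classes are closed under summands. By (∗), $L\otimes\mathcal A\subseteq\mathcal C'$ and $L\otimes\mathcal B\subseteq\mathcal F'$ for every lattice $L$.

For $M\in\mathcal A$, the diagram $P_q\otimes M$ lies in $\mathcal C'\cap\mathcal E$. So for $N\in\mathcal B$ and $n\geq1$,
$$\operatorname{Ext}^n(M,N)\cong\operatorname{Ext}^n(P_q\otimes M,S_q\otimes N)=0 .$$
For arbitrary $M\in\mathcal G$, take the two approximation sequences of $S_q\otimes M$ for the pair $(\mathcal C',\mathcal F'\cap\mathcal E)$ and evaluate them at $q$. By homogeneity, we obtain approximation sequences of $M$ for $(\mathcal A,\mathcal B)$. Thus $(\mathcal A,\mathcal B)$ is a complete hereditary cotorsion pair.

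By (2.2),
$$\mathcal F'\cap\mathcal E=\mathcal C'^\perp\subseteq\widetilde{\mathcal B},\qquad\mathcal C'\cap\mathcal E={}^\perp\mathcal F'\subseteq\widetilde{\mathcal A}.$$
The second inclusion gives $\mathcal F'\supseteq\widetilde{\mathcal A}^\perp\supseteq\widetilde{\mathcal B}$. Hence $\mathcal F'\cap\mathcal E=\widetilde{\mathcal B}$. This determines $\mathcal C'$ and then $\mathcal F'$, so the given model is $\mathfrak M(\mathcal A,\mathcal B)$. ∎

**Example.** On a quasi-compact semi-separated scheme, the flat and the cotorsion quasi-coherent sheaves form a complete hereditary cotorsion pair generated by a set. Acyclic complexes of cotorsion sheaves have cotorsion cycles; see [CET, PS]. So for every $Q$ satisfying (Q1)–(Q3) over $\mathbb Z$, Theorem A gives a flat model on diagrams of quasi-coherent sheaves. Its fibrant objects are the diagrams of cotorsion sheaves.

## 5. Proof of Theorem B

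From now on $\mathcal G=\operatorname{Mod}A$. We apply Theorem A to the projective pair $(\operatorname{Proj}A,\operatorname{Mod}A)$ and to the flat pair. Both are generated by a set; for the flat pair this is [BEE]. Both satisfy the hypothesis of Theorem A(2), because acyclic complexes of cotorsion modules have cotorsion cycles [BCE].

For either pair, $\widetilde{\mathcal B}$ is therefore the class of exact diagrams with values in $\mathcal B$. For the projective pair, the cofibrant objects are the semiprojective diagrams.

**Lemma 5.1.** *For either pair, suppose that $X$ has values in $\mathcal A$ and $\operatorname{Ext}^2(X,\widetilde{\mathcal B})=0$. Then $X\in{}^\perp\widetilde{\mathcal B}$.*

*Proof.* For $Y\in\widetilde{\mathcal B}$, the sequence $0\to Y'\to\Phi Y\to Y\to0$ splits objectwise, so $Y'\in\widetilde{\mathcal B}$. By Lemma 2.2(1),
$$\operatorname{Ext}^1(X,\Phi Y)=\prod_q\operatorname{Ext}^1_A(X(\mathbb Sq),Y(q))=0.$$
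Thus $\operatorname{Ext}^1(X,Y)$ embeds in $\operatorname{Ext}^2(X,Y')=0$. ∎

Let $\mathcal P$ be the category of finitely presented semiprojective diagrams. Let $\mathcal P_0$ be the category of finitely generated projective diagrams.

**Lemma 5.2.** *The category $\mathcal P$ consists of the semiprojective diagrams with finite support and finitely generated projective values. It is an idempotent complete Frobenius exact category whose projective-injective objects form $\mathcal P_0$.*

*Proof.* Semiprojective diagrams have projective values. Finitely presented diagrams have finite support and finitely generated values.

Conversely, let $X$ have finite support and finitely generated projective values. Then $\Phi X$ and $\Psi X$ lie in $\mathcal P_0$. The diagrams $\ker(\Phi X\to X)$ and $\Psi X/X$ again have finite support and finitely generated projective values. Iterating $\Phi$ gives a resolution of $X$ by objects of $\mathcal P_0$, so $X$ is finitely presented. This proves the description of $\mathcal P$, which shows that $\mathcal P$ is closed under extensions and summands.

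Let $X\in\mathcal P$. The kernel of $\Phi X\to X$ is semiprojective by heredity. For $W\in\mathcal E$ we have $\operatorname{Ext}^2(\Psi X/X,W)\cong\operatorname{Ext}^1(X,W)=0$, so $\Psi X/X$ is semiprojective by Lemma 5.1. Finally, objects of $\mathcal P_0$ are exact, hence injective in $\mathcal P$. ∎

For the rest of this section, $(\mathcal C,\mathcal E,\mathcal F)$ is the model of the flat pair.

**Step 1: $\mathcal C$ is closed under filtered colimits.** By [AR, Corollary 1.7], it suffices to treat well-ordered systems $(X_\beta)_{\beta<\lambda}$ in $\mathcal C$. We use induction on $\lambda$ and a standard presentation of the colimit (compare [BCE, PS]). For $0<\alpha\le\lambda$, put
$$X_{<\alpha}=\varinjlim_{\beta<\alpha}X_\beta,\qquad K_\alpha=\ker\Big(\bigoplus_{\beta<\alpha}X_\beta\to X_{<\alpha}\Big).$$
The $K_\alpha$ form a continuous chain with $K_1=0$, and
$$K_{\alpha+1}/K_\alpha\cong\ker(X_{<\alpha}\oplus X_\alpha\to X_\alpha)\cong X_{<\alpha}.$$
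By induction and (F1), $K_\lambda\in\mathcal C$. Also $\bigoplus_\beta X_\beta\in\mathcal C$. Heredity now gives $\operatorname{Ext}^2(X_{<\lambda},\widetilde{\mathcal B})=0$. The values of $X_{<\lambda}$ are flat, so Lemma 5.1 applies.

**Step 2: (a) ⇔ (b).** Since $\mathcal P\subseteq{}^\perp\mathcal E\subseteq\mathcal C$, Step 1 gives $\varinjlim\mathcal P\subseteq\mathcal C$.

For the converse we use Lenzing's criterion [CB, §4.1]. It says that an object is a filtered colimit of objects from an additive class of finitely presented objects if and only if every map to it from a finitely presented object factors through that class. In particular, $\varinjlim\mathcal P$ is closed under filtered colimits and summands.

It is also closed under extensions. Let $0\to X'\to X\to X''\to0$ be exact with outer terms in $\varinjlim\mathcal P$. Writing $X$ as a filtered colimit of pullbacks, we may assume that $X''\in\mathcal P$. Then $X''$ has a resolution by objects of $\mathcal P_0$, so $\operatorname{Ext}^1(X'',-)$ preserves filtered colimits. Write $X'=\varinjlim X'_i$ with $X'_i\in\mathcal P$. The extension comes from some $X'_i$, and $X$ is the colimit of its pushouts along the maps $X'_i\to X'_j$. These pushouts lie in $\mathcal P$.

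Thus $\varinjlim\mathcal P$ is closed under transfinite extensions and summands. Each $L\otimes A$ lies in $\mathcal P$ by (2.2). By the Govorov–Lazard theorem, $L\otimes M\in\varinjlim\mathcal P$ for every flat module $M$. Now (4.1) and (F1) give $\mathcal C\subseteq\varinjlim\mathcal P$.

**Step 3: the model is (1.1).** Flat diagrams are filtered colimits of objects of $\mathcal P_0$, so they lie in $\mathcal C\cap\mathcal E$.

Conversely, let $X\in\mathcal C\cap\mathcal E$. A map from a finitely presented diagram to $X$ factors through some $P\in\mathcal P$. The map $P\to X$ extends to $\Psi P\in\mathcal P_0$, since $\operatorname{Ext}^1(\Psi P/P,X)=0$. By Lenzing's criterion, $X$ is flat.

Hence $\mathcal F=\operatorname{Cot}(Q,A)$, and the model is (1.1). By Theorem A(2), $\operatorname{Cot}(Q,A)$ is the class of diagrams with cotorsion values.

**Step 4: (a) ⇔ (c).** Write $(-)^+=\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. Since $H(L,W^+)=(W\otimes_QL)^+$, Lemma 2.1 shows that $(-)^+$ takes exact diagrams to exact diagrams, on either side.

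If $W$ is as in (c), then $W^+$ is exact and has cotorsion values. So for $X\in\mathcal C$,
$$\operatorname{Tor}_1^{Q,A}(W,X)^+\cong\operatorname{Ext}^1(X,W^+)=0.$$

Conversely, assume (c). Take $0\to K\to Z\to X\to0$ with $Z\in\mathcal C$ and $K\in\mathcal E$. Then $\operatorname{Ext}^1(X,K^{++})\cong\operatorname{Tor}_1^{Q,A}(K^+,X)^+=0$. So the pure monomorphism $K\to K^{++}$ extends to $Z$, and the sequence is pure. Every map from a finitely presented diagram to $X$ therefore lifts to $Z$, and hence factors through $\mathcal P$. This gives (b). ∎

## 6. Proof of Theorem C

Assume (N). We use the following results.

- $\mathbf D_Q(A)$ is the stable category of semiprojective diagrams modulo projectives [HJ2]. It is compactly generated by the objects $S_q\otimes A$, and perfect objects are compact [HJ3].
- For an idempotent complete Frobenius category $\mathcal P$ with projectives $\mathcal P_0$, the stable category is the Verdier quotient $\mathbf D^b(\mathcal P)/\mathbf D^b(\mathcal P_0)$ [KV]. The category $\mathbf D^b(\mathcal P)$ is idempotent complete [BS].
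- Negative K-theory of exact categories satisfies additivity, commutes with filtered unions, and agrees with Bass's groups for rings. A Verdier quotient as above has a long exact localization sequence, whose degree zero terms are $K_0$ of the idempotent completions [Sc].
- For a strictly full dense triangulated subcategory of an essentially small triangulated category, the map on $K_0$ is injective. It is surjective only if the two categories are equal [Th].
- $K_{-1}$ of rings is unchanged by factoring out nilpotent ideals, vanishes on regular noetherian rings, and fits into the Mayer–Vietoris sequence of a Milnor square [We, Chapter III].

The use of $K_{-1}$ as an obstruction to idempotent completeness is taken from [Sc]. What remains is to compute this obstruction.

**The obstruction group.** A map between objects of $\mathcal P$ that factors through a projective diagram factors through a finitely generated one. So by Lemma 5.2, the stable category of $\mathcal P$ is $\mathbf D_Q^{\rm perf}(A)$. It contains a set of compact generators, so its idempotent completion is $\mathbf D_Q(A)^c$.

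Let $i:\mathcal P_0\to\mathcal P$ be the inclusion. Localization gives an exact sequence
$$K_0(\mathcal P)\to K_0(\mathbf D_Q(A)^c)\to K_{-1}(\mathcal P_0)\xrightarrow{i_*}K_{-1}(\mathcal P).$$
The image of the first map is $K_0(\mathbf D_Q^{\rm perf}(A))$. We must identify $\ker i_*$.

Let $\mathcal V$ be the category of finitely supported families $(M_q)_{q\in Q}$ of finitely generated projective $A$-modules. Then $K_{-1}(\mathcal V)=\bigoplus_qK_{-1}(A)$. Define exact functors $f:\mathcal V\to\mathcal P_0$, $s:\mathcal V\to\mathcal P$ and $e:\mathcal P\to\mathcal V$ by
$$f(M)=\bigoplus_qP_q\otimes M_q,\qquad s(M)=\bigoplus_qS_q\otimes M_q,\qquad e(X)=(X(q))_q .$$
Then $es=\mathrm{id}$, so $s_*$ is injective. Also $(eif)_*=c_{Q,A}$.

The map $f_*$ is an isomorphism on $K_{-1}$. Indeed, let $\Sigma$ be a finite set of objects of $Q$. The summands of finite sums of the $P_q\otimes A$ with $q\in\Sigma$ form the category of finitely generated projective modules over the ring $\bigoplus_{p,q\in\Sigma}Q(p,q)\otimes A$. This ring is a split extension of $A^\Sigma$ by a nilpotent ideal, and $f$ is induced by the splitting. Apply nil-invariance and pass to the union over $\Sigma$.

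The functor $if$ has a finite filtration by the exact functors $M\mapsto\bigoplus_qI_n(q,-)\otimes M_q$. These take values in $\mathcal P$, because each $I_n(q,-)$ is a lattice. The factors are the functors $sg_n$, where $g_n:\mathcal V\to\mathcal V$ is given by
$$g_n(M)_p=\bigoplus_q(I_n/I_{n+1})(q,p)\otimes M_q .$$
Additivity gives $i_*f_*=s_*\sum_n(g_n)_*$. Applying $e_*$ shows that $\sum_n(g_n)_*=c_{Q,A}$. Hence
$$i_*f_*=s_*c_{Q,A}.$$
Since $f_*$ is bijective and $s_*$ is injective, $\ker i_*\cong\ker c_{Q,A}$. Together with [Th], this proves the exact sequence and the criterion.

**Part (1).** Suppose that $Q$ has no cycles, and let $x=(x_q)$ be nonzero. Its finite support contains an object $p$ with $Q(q,p)=0$ for every other $q$ in the support. Moreover $Q(p,p)=k$. So $c_{Q,A}(x)_p=x_p\ne0$.

If $K_{-1}(A)=0$, injectivity is automatic. An artinian ring has $K_{-1}=0$, because it is semisimple modulo a nilpotent ideal.

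**Part (2).** Let $R$ be a field or a Dedekind domain, and put
$$A_R=\{h\in R[t]:h(0)=h(1)\}.$$
This ring is the pullback of $R[t]\twoheadrightarrow R\times R\leftarrow R$. Mayer–Vietoris gives an exact sequence
$$K_0(R[t])\oplus K_0(R)\to K_0(R)^2\to K_{-1}(A_R)\to0 .$$
Since $K_0(R[t])=K_0(R)$, the image of the first map is the diagonal. Therefore
$$K_{-1}(A_R)\cong K_0(R)\cong\mathbb Z\oplus\operatorname{Cl}(R).\tag{6.1}$$

If $R$ is a field, $A_R$ is the coordinate ring of a nodal cubic. The shape of 2-periodic complexes satisfies (N) and has Cartan matrix $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. Thus $\ker c_{Q,A_R}\cong\mathbb Z$, and some compact object is not perfect.

**Part (3).** Suppose that the matrix is injective modulo every prime. It is then injective with coefficients in any finite abelian group, by induction on the order. It is also injective with coefficients in $\mathbb Z$, since a primitive vector in the kernel would remain nonzero modulo a prime. A finitely supported vector has its entries in a finitely generated group, so the matrix is injective with coefficients in every abelian group. This applies to $K_{-1}(A)$.

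Conversely, suppose that the matrix is not injective modulo a prime $p$. By [Cl], there is a Dedekind domain $R$ with class group $\mathbb Z/p$. By (6.1), $c_{Q,A_R}$ is not injective. ∎

For finite $Q$, the condition in part (3) says that the Cartan determinant is $\pm1$. The shape of differential modules has Cartan matrix $(2)$, so the conjecture also fails for differential modules over a suitable commutative noetherian ring.
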